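\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dcc}{d_{\cc}}
\newcommand{\MCG}{\mathcal{MCG}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Big handlebody distance and finiteness]{An Elementary Proof that Big Handlebody Distance Implies Finite Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Namazi's theorem that only finitely many mapping classes of a Heegaard surface extend to both handlebodies when the handlebody distance is big. The proof consists of an outermost disk surgery and the pigeonhole principle. It works in every genus once the distance is at least $7$.
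\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Every closed orientable 3-manifold has a {\em Heegaard splitting} $M=H^+\cup_S H^-$ into two handlebodies with common boundary $S$. Hempel \cite{Hempel} measured the complexity of a splitting by a distance in the curve complex, and a general principle in the subject is that splittings of big distance are rigid. Namazi \cite{Namazi} proved one form of this principle: such a splitting has only finitely many symmetries. His proof draws on the large scale geometry of the curve complex. Here we prove his theorem directly from the way curves cross on $S$.

Throughout, $S$ has genus $g\geq 2$. The vertices of the {\em curve complex} $\cc(S)$ are the isotopy classes of essential simple closed curves, and two of them span an edge if they can be made disjoint. We write $\dcc$ for the path metric on the one-skeleton, with edges of length $1$. A {\em meridian} of a handlebody is an essential simple closed curve on its boundary that bounds a disk in it. If $\Delta^+$ and $\Delta^-$ are the sets of meridians of $H^+$ and $H^-$, the {\em handlebody distance} of the splitting is $\dcc(\Delta^+,\Delta^-)$. Let $\Gamma(H^+,H^-)$ be the subgroup of the mapping class group $\MCG(S)$ formed by the classes that extend over each of the two handlebodies.

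\begin{maintheorem}
If $M=H^+\cup_S H^-$ has handlebody distance at least $7$, then $\Gamma(H^+,H^-)$ is finite.
\end{maintheorem}

Namazi's statement involves two constants. One is a hyperbolicity constant $\delta$ for $\cc(S)$, which by his convention is at least $2$. The other is a quasiconvexity constant $K$, meaning that every geodesic of $\cc(S)$ between two meridians of a handlebody stays within $K$ of its set of meridians. We recover his theorem for every possible choice of these constants.

\begin{maincorollary}[Namazi \cite{Namazi}]
If the handlebody distance is bigger than $2K+2\delta$, then $\Gamma(H^+,H^-)$ is finite.
\end{maincorollary}

\begin{proof}
It suffices to check that $K\geq1$, for then $2K+2\delta\geq 6$. Write a handlebody as $F\times I$, where $F$ is a hyperbolic sphere with $g+1$ geodesic boundary circles $b_1,b_2,b_3,\dots$, so that $S$ is the double of $F$. Take an arc from $b_1$ to itself that cuts off an annulus around $b_2$, and an arc from $b_2$ to itself that cuts off an annulus around $b_1$, both geodesic and orthogonal to $\partial F$. They cross, since otherwise the second would stay in the first annulus and be inessential. Their doubles are therefore crossing closed geodesics, and both are meridians. Both miss $b_3$, which is nontrivial in $\pi_1(F\times I)$. So a geodesic of length two between meridians passes through a vertex that is not a meridian, and $K\geq1$.
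\end{proof}

The idea of the Main Theorem is as follows. Fix a hyperbolic metric on $S$. If $\Gamma(H^+,H^-)$ is infinite, it produces very long meridians of the two handlebodies that cross a fixed number of times. One of them then has a long arc that misses the other, and part of this arc can be closed up by a short arc. Each of the two arcs of the resulting curve misses a meridian of $H^+$ and a meridian of $H^-$. A surgery shows that such a curve is within $3$ of both $\Delta^+$ and $\Delta^-$.

\begin{remark}
Smaller bounds than $7$ have been obtained by heavier methods, so our contribution is the proof. Namazi treats pseudo-Anosov and reducible elements separately, using the hyperbolicity, bounded geodesic image and quasiconvexity theorems of Masur and Minsky \cite{MM1,MM2,MM3} and Klarreich's description of the boundary of $\cc(S)$. He then passes from torsion to finite by a theorem of Serre. Johnson \cite{Johnson} proved finiteness for distance at least $4$, using families of sweep-outs, geometrization, and the finiteness of the mapping class group of a closed hyperbolic 3-manifold. A preprint of Zou \cite{Zou} states it for distance at least $3$. That argument again goes through the Nielsen--Thurston classification, and relies on work of Ackermann \cite{Ackermann} on invariant laminations and of Oertel \cite{Oertel} on automorphisms of handlebodies. None of these results is used below.
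\end{remark}

Our tools have the following sources. Surgery along waves with nested arcs is due to Masur and Minsky \cite[Section 2]{MM3}. Curves made of two arcs are the {\em bicorns} of Przytycki and Sisto \cite{PS}, from whom we also take the device of forming a nearby bicorn from consecutive crossings. Vokes \cite{Vokes} observed that the Masur--Minsky surgery produces bicorns, and her proof of uniform quasiconvexity is the closest earlier work to Lemma \ref{two arcs}. Curves made of two arcs also occur in \cite{Ackermann,Zou}. The plan of finding a finite set of diagrams for the group to permute goes back to Lustig and Moriah \cite{LM}, who carried it out under their double rectangle condition.

\section{Preliminaries}
\label{sec:Preliminaries}

Fix a hyperbolic metric on $S$. We write $\ell(\alpha)$ for the length of the geodesic isotopic to $\alpha$, and $i(\alpha,\beta)$ for the geometric intersection number. Distinct simple closed geodesics are transverse and realize their intersection number.

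\begin{define}
A {\em bicorn} is a simple closed curve formed by two geodesic arcs that meet exactly at their endpoints.
\end{define}

Every bicorn is essential, since otherwise it would lift to two different geodesic arcs in $\HH^2$ with the same endpoints.

Let $H$ be a handlebody with boundary $S$ and set of meridians $\Delta$. Every meridian of $H$ is disjoint from a meridian not isotopic to it: cut $H$ along its disk and take a nonseparating disk in one of the pieces. The geodesic representatives of the two meridians are then disjoint as well. The next two lemmas are classical.

\begin{lemma}\label{once}
If essential simple closed curves $\gamma$ and $\mu$ cross at most once, then $\dcc(\gamma,\mu)\leq2$. If in addition $\mu\in\Delta$, then $\dcc(\gamma,\Delta)\leq1$.
\end{lemma}

\begin{proof}
This is clear for disjoint curves. If they cross once, a regular neighborhood of $\gamma\cup\mu$ is a one-holed torus. Its boundary misses both curves and is essential because $g\geq2$. If $\mu$ bounds a disk in $H$, so does this boundary: join two parallel copies of the disk by a band along $\gamma$.
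\end{proof}

\begin{lemma}[Waves]\label{wave}
Let $\mu$ and $\alpha'$ be transverse meridians of $H$ that intersect, not necessarily minimally. There is an arc $w\subset\alpha'$ that meets $\mu$ exactly at its endpoints and leaves $\mu$ on the same side at both, such that $w$ together with either arc of $\mu$ between these points bounds a disk in $H$.
\end{lemma}

\begin{proof}
Take transverse disks $D$ and $D'$ bounded by $\mu$ and $\alpha'$, and remove the circles of $D\cap D'$ by the usual innermost disk exchanges. An arc of $D\cap D'$ that is outermost in $D'$ cuts off a half-disk $E\subset D'$ whose interior misses $D$. Let $w=E\cap S$. Near that arc, $E$ lies on one side of $D$. The arc cuts $D$ in two, and the union of $E$ with either half is an embedded disk.
\end{proof}

We also need two textbook facts about surfaces. Two curves {\em fill} $S$ if their geodesic representatives cut it into disks. This holds whenever their distance in $\cc(S)$ is at least $3$.

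\begin{theorem}[{\cite[Lemma 12.4 and Proposition 2.8]{FM}}]\label{finite}
\leavevmode
\begin{enumerate}
\item For each $L$, only finitely many simple closed geodesics on $S$ have length at most $L$.
\item If $\alpha$ and $\beta$ fill $S$, only finitely many mapping classes fix the isotopy classes of both.
\end{enumerate}
\end{theorem}

The second fact is the Alexander method. Such a class has a representative preserving the finite graph $\alpha\cup\beta$, and it is determined by the permutation of oriented edges that this representative induces.

\section{Proof of the Main Theorem}
\label{sec:ProofOfTheMainTheorem}

Assume that $\dcc(\Delta^+,\Delta^-)\geq7$. Each handlebody has two disjoint geodesic meridians, so each point of $S$ lies off some geodesic meridian of $H^+$ and off some geodesic meridian of $H^-$. By compactness we can cover $S$ by embedded round open disks $U_1,\dots,U_n$ of radius less than $1/2$, each of which misses a geodesic meridian of $H^+$ and a geodesic meridian of $H^-$.

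\begin{claim}
For all $\alpha\in\Delta^+$ and $\beta\in\Delta^-$, both $\ell(\alpha)$ and $\ell(\beta)$ are at most $n\cdot i(\alpha,\beta)+1$.
\end{claim}

The claim rests on the following lemma about a single handlebody $H$, with boundary $S$ and set of meridians $\Delta$.

\begin{lemma}\label{two arcs}
Let $\gamma=u\cup u'$ be a bicorn. If $u$ misses a geodesic meridian $\alpha$ of $H$ and $u'$ misses a geodesic meridian $\alpha'$ of $H$, then $\dcc(\gamma,\Delta)\leq3$.
\end{lemma}

We first deduce the claim from the lemma.

\begin{proof}[Proof of the claim]
Take $\alpha$ and $\beta$ geodesic and put $N=i(\alpha,\beta)\geq1$. By symmetry it is enough to bound $\ell(\alpha)$. Suppose that $\ell(\alpha)>nN+1$, and choose $nN+1$ equally spaced points on $\alpha$, none of them on $\beta$. There are $N$ components of $\alpha\setminus\beta$ and $n$ disks $U_j$, so two of the points lie in the same component and in the same disk. Join them by an arc $s\subset\alpha\setminus\beta$ and by a geodesic arc $t\subset U_j$.

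The arc $t$ has length less than $1$, while both arcs of $\alpha$ between the two points are longer than $1$. So $t$ is not contained in $\alpha$, and hence is transverse to it. Let $u\subset t$ be the arc between two points of $t\cap s$ that are consecutive along $t$, and let $u'\subset s$ be the arc with the same endpoints. Then $\gamma=u\cup u'$ is a bicorn.

Since $u\subset U_j$, the arc $u$ misses a geodesic meridian of each handlebody. So does $u'$: it misses $\beta$, and it misses any geodesic meridian of $H^+$ that is disjoint from $\alpha$. Applying Lemma \ref{two arcs} to $H^+$ and to $H^-$ gives
$$\dcc(\Delta^+,\Delta^-)\leq\dcc(\Delta^+,\gamma)+\dcc(\gamma,\Delta^-)\leq 6,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two arcs}]
The endpoints of $u$ lie on $u'$ and hence off $\alpha'$, so $u$ is transverse to $\alpha'$. If they cross at most once, then so do $\gamma$ and $\alpha'$, and Lemma \ref{once} finishes the proof. Assume that they cross at least twice. In particular $\alpha'\neq\alpha$.

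Consider the meridians $\mu$ of $H$, not necessarily geodesic, which are transverse to $u$ and $\alpha'$ and satisfy:
\begin{itemize}
\item[(i)] $\mu$ meets $u$ at most once;
\item[(ii)] there is an arc $x\subset\mu\cap\alpha$ whose interior contains $\mu\cap\alpha'$.
\end{itemize}
The curve $\alpha$ is one of them. Choose one for which $|\mu\cap\alpha'|$ is smallest.

\vspace{.2cm}
\noindent
{\it Some arc $w\subset\alpha'$ has interior that misses $\mu$ and crosses $u$ at least twice.}
This is clear if $\mu$ misses $\alpha'$. Otherwise let $w$ be the arc given by Lemma \ref{wave}. Its endpoints lie in $x$; let $y\subset x$ be the arc between them. The curve $w\cup y$ bounds a disk in $H$. It is also a bicorn, hence essential, so it is a meridian.

Since $w$ leaves $y$ on the same side at both ends and $S$ is orientable, $y$ leaves $w$ on the same side at both ends. Push $w$ slightly off $\alpha'$ to that side, shortening $y$ a little at each end. The resulting meridian $\mu_1$ meets $\alpha'$ only in the interior of the shortened $y$. It therefore satisfies (ii), and $|\mu_1\cap\alpha'|\leq|\mu\cap\alpha'|-2$. By the choice of $\mu$, it must violate (i). But $y\subset\alpha$ misses $u$, so $\mu_1$ crosses $u$ exactly as often as the interior of $w$ does. This proves the assertion.

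\vspace{.2cm}
\noindent
{\it The arc $w$ gives a curve close to both $\gamma$ and $\Delta$.}
Let $v$ be an arc in the interior of $w$ between two crossings with $u$ that are consecutive along $w$, and let $u_1\subset u$ be the arc with the same endpoints. Then $\gamma_1=v\cup u_1$ is a bicorn, hence essential.

The arc $v$ misses $\mu$, so by (i) the curve $\gamma_1$ crosses $\mu$ at most once. The interior of $v$ misses $u$ by construction, and it misses $u'$ because $v\subset\alpha'$. Thus $\gamma_1$ consists of an arc of $\gamma$ and an arc whose interior is disjoint from $\gamma$. After we push $u_1$ off $\gamma$, it crosses $\gamma$ at most once. Lemma \ref{once} now gives
$$\dcc(\gamma,\Delta)\leq\dcc(\gamma,\gamma_1)+\dcc(\gamma_1,\Delta)\leq2+1,$$
as required.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Fix $\alpha\in\Delta^+$ and $\beta\in\Delta^-$. Every $\phi\in\Gamma(H^+,H^-)$ preserves $\Delta^+$, $\Delta^-$ and intersection numbers. By the claim, $\ell(\phi(\alpha))$ and $\ell(\phi(\beta))$ are at most $n\cdot i(\alpha,\beta)+1$. So the pair $(\alpha,\beta)$ has a finite orbit under $\Gamma(H^+,H^-)$, by Theorem \ref{finite}(1). The two curves fill $S$, so the stabilizer of the pair is finite, by Theorem \ref{finite}(2). Hence $\Gamma(H^+,H^-)$ is finite.
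\end{proof}

\end{document}
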